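\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\sca}[1]{\textsc{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cz}{\mathbb C}
\newcommand{\tv}[1]{\|#1\|_{\rm tv}}
\begin{document}

\begin{center}
{\LARGE\bf The Born rule -- for exactly and for nearly\\[2mm] linear detectors}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
Neumaier derives the POVM form of the Born rule from the assumption that the response of a detector is exactly linear in the state. This paper extends the derivation to responses that are linear only up to an error $\eps$ in total variation, and finds its limits. For $K$ detection elements and Hilbert space dimension $D$, the Born rule is shown to hold with an error of at most $\min\{(K-1)\eps,\,6\eps^{1/D}\}$. Both the constant $K-1$ and the exponent $1/D$ are optimal. If each element is linear up to a relative error $\gamma$, the Born rule holds with error at most $\gamma$, whatever $K$ and $D$ are.

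For errors in total variation, no bound independent of both $K$ and $D$ exists. We construct responses that are linear up to $\exp(-D^c)$ for all mixtures, and whose distance from every POVM is nevertheless as close as desired to the maximal value 1.

{\bf Keywords:} Born rule, detector response principle, POVM, stability, Ramanujan graphs

{\bf MSC2020 classification: 81P15, 81P10, 39B82}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three formulations of the detector response principle}

A detector can be described without reference to operators or spectra, by saying how often each of its elements fires. In his account of the first century of the Born rule, \sca{Neumaier} \cite[Section 3]{Neu25} bases the rule on such a description. His detector response theorem states that firing rates depending linearly on the state are given by a positive operator valued measure (POVM); see also \sca{Neumaier} \cite[Theorem 2.1]{NeuTomo} and \sca{Neumaier \& Westra} \cite{NeuW}.

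A merit claimed for this approach is that its hypothesis can be checked by experiment. However, experiments confirm an equation only within some tolerance, and the theorem says nothing once this tolerance is positive. We therefore ask how much of the Born rule follows from approximate linearity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Exactly linear response}

We work on a complex Hilbert space of dimension $D\ge2$, finite or infinite. The intensity of all sources is normalized to one, so a {\bf state} is a density operator $\rho$ of trace 1. A {\bf response} with $K\ge2$ elements is a map that assigns to every state a probability vector $p(\rho)=(p_1(\rho),\dots,p_K(\rho))$. No continuity or measurability is assumed, and elements that never fire are allowed.

A {\bf preparation} $\cE$ selects one of finitely many states $\rho_i$ with probability $\lambda_i$. Its density operator and its mean rates are
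\[
\rho_\cE:=\sum_i\lambda_i\rho_i,\qquad p(\cE):=\sum_i\lambda_ip(\rho_i).
\]
Two preparations are {\bf equivalent} if they have the same density operator. In these terms, the linearity assumption of \cite{Neu25} reads as follows.

{\bf (DRP-L), detector response principle (linear form)}:
Equivalent preparations have the same mean rates.

A {\bf quantum measure} (or POVM) is a family of positive semidefinite operators $P_1,\dots,P_K$ with sum 1. We write $P(\rho)$ for the vector with components $\tr\rho P_k$. The detector response theorem asserts that (DRP-L) implies $p(\rho)=P(\rho)$ for a unique quantum measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Nearly linear response}

For real $x$, put $x_\pm:=\max(\pm x,0)$. We compare rates in the total variation norm $\tv u:=\frac12\sum_k|u_k|$. If $\sum_k u_k=0$, then $\tv u=\sum_k(u_k)_+$, which is the largest sum of a subset of the $u_k$. The {\bf mixing defect} and the {\bf Born defect} of a response are
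\[
\eps(p):=\sup_{\rho_\cE=\rho_{\cE'}}\tv{p(\cE)-p(\cE')},\qquad
\delta(p):=\inf_P\ \sup_\rho\ \tv{p(\rho)-P(\rho)},
\]
where $P$ ranges over the quantum measures with $K$ elements. Both lie in $[0,1]$. The triangle inequality gives $\eps(p)\le2\delta(p)$; our concern is the converse direction.

Tolerances may be imposed on the detector as a whole, or on each element separately.

{\bf (DRP-V), detector response principle (variation form)}:
The mixing defect satisfies $\eps(p)\le\eps$.

{\bf (DRP-T), detector response principle (tolerance form)}:
There are $\gamma\ge0$ and $\eps_1,\dots,\eps_K\ge0$ such that, for all equivalent preparations $\cE,\cE'$ and all $k$,
\[
p_k(\cE)\le(1+\gamma)\,p_k(\cE')+\eps_k .
\]
Clearly (DRP-V) implies (DRP-T) with $\gamma=0$ and $\eps_k=\eps$. The desired conclusion is the following.

{\bf (BR-A), Born rule (approximate form)}:
There is a quantum measure $P$ such that $\tv{p(\rho)-P(\rho)}\le\delta$ for all states $\rho$.

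If the elements carry scale values $x_k$ from a real interval of length $w$, then (BR-A) implies that the statistical expectation $\sum_kx_kp_k(\rho)$ differs by at most $w\delta$ from the quantum expectation $\tr\rho X$ of $X=\sum_k x_kP_k$. Thus it also gives an error bound for the condensed form of the Born rule in \cite{Neu25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Discussion}

In Section \ref{s.pos} we derive (BR-A) from (DRP-T) and from (DRP-V). In particular,
\begin{equation}\label{e.main}
\delta(p)\le\min\big\{(K-1)\,\eps(p),\ 6\,\eps(p)^{1/D}\big\},
\end{equation}
where the second bound is for finite $D$. The constant in the first bound and the exponent in the second are optimal. In Section \ref{s.neg} we show that, when $K$ and $D$ are both large, an exponentially small mixing defect is compatible with a Born defect near 1. Section \ref{s.valid} combines these results to find the accuracy that the derivation requires.

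The exact correspondence between affine responses and POVMs is already in \sca{Holevo} \cite{Hol}. Its dual, in which the state is derived from additive probabilities for measurement outcomes, is due to \sca{Gleason} \cite{Gle}, with POVM versions by \sca{Busch} \cite{Bus} and \sca{Caves} et al.\ \cite{CFMR}; see also \sca{Wright \& Weigert} \cite{WW}. These results all assume exact identities.

By \sca{Gisin} \cite{Gis} and \sca{Hughston} et al.\ \cite{HJW}, equivalent preparations can be produced at a distance by measuring a purification. Hence $\eps(p)$ also measures how well one use of the detector would permit signalling by this method. For a recent discussion of the relation between POVMs and no-signalling see \sca{Cavendish} \cite{Cav}.

The stability of scalar convexity conditions has been studied since \sca{Hyers \& Ulam} \cite{HU}; for sharp constants see \sca{Dilworth} et al.\ \cite{DHR}. In connection with the Born rule, \sca{Bakr} \cite[Appendix B]{Bak} proves stability for a scalar additivity equation on $[0,1]$. In our problem, $K$ approximating operators must be positive and normalized simultaneously, and this is the source of the dependence on $K$ and $D$. We know of no earlier determination of this dependence.

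Several tools are borrowed. The first step in the proof of Theorem \ref{t.K} is the classical sandwich argument going back to \sca{Mazur \& Orlicz} \cite{MO}. The kernel in Subsection \ref{s.local}, positive on all small sets of vertices of a sparse graph, is of the type used by \sca{Charikar} et al.\ \cite{CMM} for integrality gaps of the maximum cut problem; we prove the version needed here. Related gaps for the positive semidefinite cone were studied by \sca{Fawzi} \cite{Faw} and \sca{Blekherman} et al.\ \cite{BDMS}. The test in Subsection \ref{s.test} is a variant of the random access codes of \sca{Ambainis} et al.\ \cite{ANTV}. The new step in Section \ref{s.neg} is the passage from positivity on small sets to a single response that is nearly linear on all states, including entangled ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Born rule from nearly linear response}\label{s.pos}

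%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Arbitrary dimension}

Our first result is a {\bf detector response theorem with tolerances}. With all tolerances zero, it reduces to the exact theorem.

\begin{thm}\label{t.K}
Suppose that (DRP-T) holds, and put $\tau:=\gamma+\eps_1+\dots+\eps_{K-1}$. Then there is a quantum measure $P$ such that
\begin{equation}\label{e.dom}
\tr\rho P_k\ge\frac{p_k(\rho)}{1+\tau}\qquad\text{for all $\rho$ and $k$.}
\end{equation}
Consequently (BR-A) holds with $\delta=\tau/(1+\tau)$. In particular, every response satisfies $\delta(p)\le(K-1)\eps(p)$.
\end{thm}

\begin{proof}
Fix $k<K$. Extend $p_k$ to all positive trace class operators by $p_k(\lambda\rho):=\lambda p_k(\rho)$ for $\lambda\ge0$, and put $g(\rho):=(1+\gamma)p_k(\rho)+\eps_k\tr\rho$. For Hermitian trace class operators $X$ define
\[
s(X):=\inf\Big\{\sum_ig(\rho_i)-\sum_jp_k(\sigma_j)\ \Big|\ X=\sum_i\rho_i-\sum_j\sigma_j\Big\},
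\]
with finite families of positive trace class operators $\rho_i,\sigma_j$. Every $X$ has such a representation, and (DRP-T) gives $s(0)=0$. Joining any representation of $X$ to a fixed one of $-X$ yields a representation of $0$; hence $s(X)>-\infty$. Moreover, $s$ is subadditive and positively homogeneous.

By the Hahn--Banach theorem, there is a linear functional $\ell\le s$. Evaluating it at $\rho$ and $-\rho$ gives
\[
p_k(\rho)\le\ell(\rho)\le(1+\gamma)p_k(\rho)+\eps_k\qquad\text{for all states }\rho.
\]
Thus $\ell$ is positive and bounded in the trace norm. Therefore $\ell(\rho)=\tr\rho B_k$ with a bounded operator $B_k\ge0$.

Put $P_k:=B_k/(1+\tau)$ for $k<K$, and $P_K:=1-\sum_{k<K}P_k$. Then \eqref{e.dom} holds for $k<K$. Since
\[
\sum_{k<K}\tr\rho B_k\le(1+\gamma)(1-p_K(\rho))+\tau-\gamma\le1+\tau-p_K(\rho),
\]
it also holds for $k=K$, and in particular $P_K\ge0$. Finally, \eqref{e.dom} implies $\sum_k(p_k(\rho)-\tr\rho P_k)_+\le\tau/(1+\tau)$.
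\end{proof}

If only a relative error is present, the bound is $\gamma/(1+\gamma)$, independent of $K$ and $D$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Arbitrarily many detection elements}

In finite dimension, the dependence on $K$ can be removed from the bound under (DRP-V).

\begin{thm}\label{t.D}
Every response on $\Cz^D$ satisfies $\delta(p)\le6\,\eps(p)^{1/D}$.
\end{thm}

For Hermitian matrices $A_k$ with sum 1, not necessarily positive, we write
\[
a_k(\rho):=\tr\rho A_k,\qquad \nu(\rho):=\sum_k a_k(\rho)_-,
\]
and call $\nu$ their {\bf negativity}. It is a convex function of $\rho$.

We also need a standard basis of the Hermitian matrices, consisting of the $D^2$ pure states $\sigma_\alpha$ with state vectors $e_x$, $(e_x+e_y)/\sqrt2$ and $(e_x+ie_y)/\sqrt2$, where $x<y$. Each of the matrices $e_xe_y^*+e_ye_x^*$ and $i(e_ye_x^*-e_xe_y^*)$ has the form $2\sigma_\alpha-e_xe_x^*-e_ye_y^*$. Every state satisfies $\sum_{x\ne y}|\rho_{xy}|\le D-1$, and therefore has an expansion
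\begin{equation}\label{e.basis}
\rho=\sum_\alpha c_\alpha\sigma_\alpha,\qquad \sum_\alpha c_\alpha=1,\qquad
\sum_\alpha(c_\alpha)_+\le1+\sqrt2\,(D-1)\le\tfrac32D .
\end{equation}

\begin{lem}\label{l.neg}
Let $A$ be a Hermitian $D\times D$ matrix with smallest eigenvalue $-t<0$, and put $m:=t+\tr(A+t)/(D-1)$. Then, for a uniformly distributed unit vector $\psi\in\Cz^D$,
\[
\E\,(\psi^*A\psi)_-\ge\frac{t^D}{D\,m^{D-1}} .
\]
\end{lem}

\begin{proof}
Let $v$ be a unit eigenvector for $-t$. The variable $u:=1-|v^*\psi|^2$ has the density $(D-1)u^{D-2}$ on $[0,1]$. Given $u$, the mean of $\psi^*(A+t)\psi$ is $u\tr(A+t)/(D-1)\le um$. Since $t\le m$, Jensen's inequality gives
\[
\E\,(\psi^*A\psi)_-\ge\int_0^{t/m}(t-um)(D-1)u^{D-2}\,du=\frac{t^D}{D\,m^{D-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.D}]
Write $\eps=\eps(p)$. As $\delta(p)\le1$, we may assume $\eps^{1/D}\le1/6$. Define Hermitian matrices $A_k$ by $\tr\sigma_\alpha A_k=p_k(\sigma_\alpha)$ for all $\alpha$. Their sum is 1. After division by their common trace, the two sides of
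\[
\rho+\sum_\alpha(c_\alpha)_-\sigma_\alpha=\sum_\alpha(c_\alpha)_+\sigma_\alpha
\]
describe equivalent preparations. Hence \eqref{e.basis} and $p_k\ge0$ give
\begin{equation}\label{e.fit}
\nu(\rho)\le\tv{p(\rho)-a(\rho)}\le\eps':=\tfrac32D\eps .
\end{equation}
Let $t_k\ge0$ be minimal with $A_k+t_k\ge0$, and put
\[
\tau:=\sum_kt_k,\qquad m_k:=t_k+\frac{\tr(A_k+t_k)}{D-1},\qquad n_k:=\E\,(\psi^*A_k\psi)_- .
\]
Then $\sum_k n_k\le\eps'$ by \eqref{e.fit}, and $\sum_km_k=\tau+\frac D{D-1}(1+\tau)\le3(1+\tau)$. Lemma \ref{l.neg} gives $t_k\le(Dn_k)^{1/D}m_k^{1-1/D}$. By H\"older's inequality, $\tau\le(D\eps')^{1/D}(3+3\tau)^{1-1/D}$. Using $D^2/2\le1.7^D$, we obtain
\[
\frac\tau{1+\tau}\le3\,(D^2\eps/2)^{1/D}\le5.1\,\eps^{1/D}.
\]
The matrices $P_k:=(A_k+t_k)/(1+\tau)$ form a quantum measure, and
\[
\tr\rho P_k-p_k(\rho)=\frac{\big(a_k(\rho)-p_k(\rho)\big)+\big(t_k-\tau p_k(\rho)\big)}{1+\tau}.
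\]
Therefore $\delta(p)\le\eps'+\tau/(1+\tau)$. Since $\eps'\le\frac32D\,6^{1-D}\eps^{1/D}\le\frac12\eps^{1/D}$, the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Optimality of the two bounds}

\begin{thm}\label{t.opt}
Let $D\ge2$ be finite.

(i) For every $K\ge2$, the supremum of $\delta(p)/\eps(p)$ over the responses on $\Cz^D$ with $K$ elements and $\eps(p)>0$ equals $K-1$.

(ii) There is $c_D>0$ such that responses on $\Cz^D$ with arbitrarily small $\eps(p)>0$ satisfy $\delta(p)\ge c_D\,\eps(p)^{1/D}$.
\end{thm}

\begin{proof}
One family of examples serves for both parts. On pure states we use the metric $d(\phi,\psi):=(1-|\phi^*\psi|^2)^{1/2}=\|\phi\phi^*-\psi\psi^*\|$. Let $0<r<1$ and $0<t<1/4$, and let $\phi_0,\dots,\phi_{K-1}$ be unit vectors with
\begin{equation}\label{e.pack}
d(\phi_k,\phi_0)\le r,\qquad d(\phi_k,\phi_l)\ge2\sqrt t\quad(k\ne l).
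\end{equation}
Put $Q_k:=\phi_k\phi_k^*$ and $\eps_0:=t/K$. For $1\le k<K$ define
\[
A_k:=\frac{1-(1+t)Q_k}K,\qquad p_k(\rho):=a_k(\rho)_+\le\frac1K .
\]
The last elements $A_K$ and $p_K$ are fixed by requiring both sums to be 1.

For $k\ne l$ we have $|\phi_k^*\phi_l|\le1-2t$, hence $\|Q_k+Q_l\|\le2-2t<2/(1+t)$. Thus at most one of $a_1(\rho),\dots,a_{K-1}(\rho)$ is negative, and it is at least $-\eps_0$. None is negative for $\rho=Q_0$. It follows that $p(Q_0)=a(Q_0)$, and that every preparation satisfies
\[
p(\cE)-a(\rho_\cE)=\Big(u_1,\dots,u_{K-1},-\sum_k u_k\Big)\qquad\text{with } u_k\ge0,\ \sum_k u_k\le\eps_0 .
\]
Two such vectors, belonging to $u$ and $u'$ with $\sum u_k\ge\sum u_k'$, have the distance $\sum(u_k-u_k')_+\le\eps_0$. Hence $\eps(p)\le\eps_0$.

Now let $P$ be a quantum measure satisfying (BR-A) with error $\delta$, and put $\Delta_k:=P_k-A_k$. Every state satisfies $\sum_k|\tr\rho\Delta_k|\le2(\delta+\eps_0)$. By \eqref{e.basis}, $\|\Delta_k\|\le\frac32D\sum_\alpha|\tr\sigma_\alpha\Delta_k|$, whence $\sum_k\|\Delta_k\|\le3D^3(\delta+\eps_0)$. Positivity of $P_k$ gives $\tr Q_k\Delta_k\ge\eps_0$, and $Q_k-Q_0$ has trace norm at most $2r$. With $\beta:=6D^3r$, we find
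\[
(K-1)\eps_0\le\sum_{k=1}^{K-1}\tr Q_0\Delta_k+\beta(\delta+\eps_0)\le\delta+\beta(\delta+\eps_0).
\]
Therefore
\begin{equation}\label{e.low}
\delta(p)\ge\frac{K-1-\beta}{1+\beta}\,\eps_0 .
\end{equation}
For $\beta<1$ this is positive, and then $\eps(p)>0$ by Theorem \ref{t.K}.

For given $K$ and $r$, condition \eqref{e.pack} can be met by taking $t$ small. Letting $r\to0$ in \eqref{e.low} and using Theorem \ref{t.K} proves (i).

For (ii), fix $r$ such that $\beta=1/2$, let $t<r^2/4$, and take a maximal family satisfying \eqref{e.pack}. The balls of radius $2\sqrt t$ around its members cover the ball of radius $r$ around $\phi_0$. A ball of radius $r'\le1$ has uniform measure $(r')^{2(D-1)}$, so that $K\ge(r^2/4t)^{D-1}>1$. Now \eqref{e.low} gives $\delta(p)\ge t/6$, whereas $\eps(p)\le t/K\le(4/r^2)^{D-1}t^D$. Letting $t\to0$ proves (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
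\section{Nearly linear response without the Born rule}\label{s.neg}

In the preceding examples, both defects are small. They leave open whether $\delta(p)$ tends to zero with $\eps(p)$, however slowly, uniformly in $K$ and $D$. The next theorem shows that it does not.

\begin{thm}\label{t.neg}
For every $\eta\in(0,1)$ there is a constant $C$ such that, for all sufficiently large $K$, there is a response with $K$ elements on some $\Cz^D$ with
\[
D\le(\log K)^C,\qquad \eps(p)\le\frac{(\log K)^C}K,\qquad \delta(p)\ge1-\eta .
\]
\end{thm}

The proof occupies the rest of this section. We construct Hermitian matrices $A_k$ with sum 1 whose negativity is tiny in every state, and then exhibit a task that they perform far better than any quantum measure.

We first fix an integer $n\ge1$, and then $t,\kappa\in(0,1)$, such that
\begin{equation}\label{e.par}
\Big(\frac78\Big)^n\le\frac\eta2,\qquad
\frac1{1+2\kappa}\Big(\frac{1+t^2}2\Big)^n\ge1-\frac\eta2 .
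\end{equation}
All constants, and the meaning of ``large'', depend only on $n$, $t$ and $\kappa$.

Two published results are used.

{\bf (F1)} (\sca{Lubotzky} et al.\ \cite{LPS}) For every prime $q\equiv1\pmod{20}$ there is a 6-regular graph with $q(q^2-1)/2$ vertices and girth at least $2\log_5q$, whose adjacency matrix has no eigenvalue below $-2\sqrt5$. (This is their non-bipartite Ramanujan graph $X^{5,q}$.)

{\bf (F2)} (Bonami's inequality; see \sca{O'Donnell} \cite[Theorem 9.21]{ODo}) A real polynomial $f$ of degree at most $2n$ in independent uniform signs satisfies $(\E|f|^s)^{1/s}\le(s-1)^n(\E f^2)^{1/2}$ for all real $s\ge2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A matrix that is positive on small sets}\label{s.local}

Let $R$ be a large integer. By the prime number theorem for arithmetic progressions, there is a prime $q\equiv1\pmod{20}$ with $5^{R+1}\le q<5^{R+2}$. The corresponding graph in (F1) has girth larger than $2R$, and its vertex set $V$ has size $N\le5^{3R+6}$. Let $S$ be its adjacency matrix. From now on, $d(x,y)$ denotes the graph distance. Define
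\[
F_{xy}:=\begin{cases}(-t)^{d(x,y)}&\text{if }d(x,y)\le R,\\0&\text{otherwise,}\end{cases}
\qquad M:=tF+(1-t)1,\qquad m:=t^{-R/5}.
\]
The symmetric matrix $M$ has unit diagonal, it satisfies $|M_{xy}|\le t^{d(x,y)}$, and $M_{xy}=-t^2$ if $x$ and $y$ are adjacent.

\begin{lem}\label{l.local}
For large $R$, the principal submatrix $M_T$ is positive semidefinite for every $T\subseteq V$ with $|T|\le m$.
\end{lem}

\begin{proof}
A walk is nonbacktracking if no step reverses the preceding one. Because of the girth, two vertices are joined by at most one nonbacktracking walk of length at most $R$, and such a walk is the shortest path between them.

Let $H$ be the subgraph consisting of $T$ and all such walks between points of $T$. It has $h\le Rm^2$ vertices. Let $W_r$ be the symmetric matrix counting the nonbacktracking walks of length $r$ in $H$. Then $F_T$ is the restriction to $T$ of $\sum_{r\le R}(-t)^rW_r$.

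For $r\le R$, the row sums of $W_r$ are at most $h$. Cutting longer walks into pieces shows that, for $r\le(j+1)R$, the row sums and hence $\|W_r\|$ are at most $h^{j+1}$. For large $R$ we have $ht^R\le Rt^{3R/5}\le1/2$, and
\begin{equation}\label{e.tail}
\sum_{r>R}t^r\|W_r\|\le\sum_{j\ge1}R\,t^{jR}h^{j+1}\le2Rh^2t^R\le2R^3t^{R/5}\le1-t .
\end{equation}
In particular, $W(z):=\sum_{r\ge0}z^rW_r$ converges uniformly for real $|z|\le t$.

Let $Q$ be the diagonal matrix with entries $\deg_H(x)-1$. Appending one step to a walk gives the classical recurrences
\[
W_0=1,\qquad W_2=W_1^2-Q-1,\qquad W_{r+1}=W_rW_1-W_{r-1}Q\quad(r\ge2).
\]
These imply $W(z)(1-zW_1+z^2Q)=(1-z^2)1$. Thus the symmetric matrix $W(z)$ is invertible and continuous on $[-t,0]$. Since $W(0)=1$, it follows that $W(-t)$ is positive definite. By \eqref{e.tail}, $F_T\ge-(1-t)$, and therefore $M_T\ge(1-t)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
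\subsection{Random signs}

For $\zeta\in\{\pm1\}^V$ and a matrix $X$ indexed by $V$, let $X^\zeta$ have the entries $\zeta_xX_{xy}\zeta_y$. It is unitarily equivalent to $X$. A {\bf pattern} is an $n$-tuple $\xi=(\xi^1,\dots,\xi^n)$ of such sign vectors. Our Hilbert space is $(\Cz^V)^{\otimes n}$, of dimension $D=N^n$, and on it we define
\[
A^\xi:=M^{\xi^1}\otimes\dots\otimes M^{\xi^n}.
\]
All entries are bounded by 1 in absolute value, so that $\|A^\xi\|\le D$.

\begin{lem}\label{l.signs}
There is $c>0$ such that, for large $R$, every unit vector $\psi\in\Cz^D$ satisfies
\[
\Pr\big(\psi^*A^\xi\psi<-\kappa\big)\le\exp(-e^{cR}),
\]
where the pattern $\xi$ is uniformly distributed.
\end{lem}

\begin{proof}
For $J\subseteq\{1,\dots,n\}$, let $\pi_J$ be the marginal on $V^J$ of the distribution $|\psi|^2$ on $V^n$, and write $\pi_j$ for $\pi_{\{j\}}$. The set $T_j:=\{x\mid\pi_j(x)>1/m\}$ has at most $m$ elements.

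Let $B_j$ agree with $M$ on $T_j\times T_j$ and on the diagonal, and vanish elsewhere. By Lemma \ref{l.local}, $B_j\ge0$. Hence $\psi^*A^\xi\psi\ge f(\xi)$, where
\[
f(\xi):=\psi^*\big(A^\xi-B_1^{\xi^1}\otimes\dots\otimes B_n^{\xi^n}\big)\psi
\]
is a real polynomial of degree at most $2n$ in the signs. We show that $f$ is small.

The matrix $Y_j:=M-B_j$ has zero diagonal, and its entry at $(x,y)$ vanishes unless $x\notin T_j$ or $y\notin T_j$. A ball of radius $r:=\frac12\log_6m$ contains at most $6^{r+1}=6\sqrt m$ vertices. Splitting the sum over $y$ at this radius gives
\begin{equation}\label{e.v}
v_j:=\sum_{x,y}(Y_j)_{xy}^2\pi_j(x)\pi_j(y)
\le2\max_x\sum_{y\notin T_j}t^{2d(x,y)}\pi_j(y)\le\frac{12}{\sqrt m}+2t^{2r}.
\end{equation}
Both terms on the right decay exponentially in $R$.

Telescoping gives $f=f_1+\dots+f_n$, with $f_j=\psi^*(X_1^{\xi^1}\otimes\dots\otimes X_n^{\xi^n})\psi$, where $X_l=B_l$ for $l<j$, $X_j=Y_j$, and $X_l=M$ for $l>j$. The diagonal of $X_l$ is the identity for $l\ne j$, and zero for $l=j$. Separating diagonal and off-diagonal parts in each factor, we obtain
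\[
f_j=\sum_{J\ni j}\ \sum_{\substack{x,y\in V^J\\ x_l\ne y_l\ \text{for all}\ l\in J}}
\sigma_J(x,y)\prod_{l\in J}(X_l)_{x_ly_l}\,\xi^l_{x_l}\xi^l_{y_l},
\qquad
\sigma_J(x,y):=\sum_z\overline{\psi(x,z)}\,\psi(y,z).
\]
Here $z$ runs over the coordinates outside $J$. By the Cauchy--Schwarz inequality, $|\sigma_J(x,y)|^2\le\pi_J(x)\pi_J(y)$.

Each monomial in the signs determines $J$ and arises from exactly $2^{|J|}$ pairs $(x,y)$, and distinct monomials are orthonormal. As the entries of all $X_l$ are bounded by 1,
\[
\E f_j^2\le\sum_{J\ni j}2^{|J|}\sum_{x,y\in V^J}(Y_j)_{x_jy_j}^2\pi_J(x)\pi_J(y)\le3^nv_j .
\]
Together with \eqref{e.v}, this yields $(\E f^2)^{1/2}\le e^{-c_1R}$ for some $c_1>0$ and large $R$, uniformly in $\psi$. Put $s:=(\kappa e^{c_1R-1})^{1/n}$. By (F2) and Markov's inequality,
\[
\Pr(|f|\ge\kappa)\le\big(s^ne^{-c_1R}/\kappa\big)^s=e^{-s}.
\]
The lemma follows with $c=c_1/(2n)$.
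\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Construction of the response}

Given a large $K$, let $R$ be the least integer with $\exp(e^{cR})\ge K$. Then $D\to\infty$ as $K\to\infty$, and
\begin{equation}\label{e.dim}
D\le5^{n(3R+6)}\le(\log K)^{C_1}
\end{equation}
for some constant $C_1$.

To normalize our matrices exactly, choose $b$ with $N\le2^b<2N$ and identify $V$ with a subset of $\mathbb F_2^b$. Let $\Gamma$ be the family of patterns $\theta$ with $\theta^j_x=(-1)^{w_j\cdot x}$, indexed by $w_1,\dots,w_n\in\mathbb F_2^b$. Then $|\Gamma|\le2^nD$. For $\theta$ uniform in $\Gamma$ and any pairs $x_j\ne y_j$, the $n$ products $\theta^j_{x_j}\theta^j_{y_j}$ are independent uniform signs. Consequently, with patterns multiplied entrywise,
\begin{equation}\label{e.avg}
\frac1{|\Gamma|}\sum_{\theta\in\Gamma}A^{\xi\theta}=1\qquad\text{for every pattern }\xi .
\end{equation}
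Put $L:=\lfloor K/|\Gamma|\rfloor$, so that $K/(2^{n+1}D)\le L\le K$.

\begin{lem}\label{l.sample}
For large $K$, there are patterns $\xi_1,\dots,\xi_L$ such that every unit vector $\psi$ satisfies
\[
\sum_{i=1}^L\big(\psi^*A^{\xi_i}\psi+2\kappa\big)_-\le D^3 .
\]
\end{lem}

\begin{proof}
Choose the patterns independently and uniformly. By a volume comparison, the unit sphere of $\Cz^D$ has a net of mesh $\kappa/(2D)$ with at most $(1+4D/\kappa)^{2D}$ points. By Lemma \ref{l.signs}, the probability that a given net point $\phi$ has $\phi^*A^{\xi_i}\phi<-\kappa$ for at least $D^2$ indices $i$ is at most
\[
\binom L{D^2}K^{-D^2}\le\frac1{(D^2)!}.
\]
For large $D$, the number $(D^2)!$ exceeds the size of the net. Hence we can choose the patterns such that this happens at no net point.

Replacing $\psi$ by a nearest net point changes each $\psi^*A^{\xi_i}\psi$ by at most $2D\cdot\kappa/(2D)=\kappa$. Thus at most $D^2$ terms of the sum are nonzero, and each is at most $D$.
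\end{proof}

We label $L|\Gamma|$ of the $K$ elements by pairs $k=(i,\theta)$ and call them {\bf active}. An active element displays the pattern $\xi_i\theta$, and we assign to it the matrix
\[
A_k:=\frac{A^{\xi_i\theta}+2\kappa}{L\,|\Gamma|\,(1+2\kappa)} .
\]
For the remaining elements we put $A_k:=0$. By \eqref{e.avg}, the $A_k$ sum to 1.

We have $A^{\xi_i\theta}=U_\theta^*A^{\xi_i}U_\theta$ with a diagonal unitary $U_\theta$ independent of $i$. Applying Lemma \ref{l.sample} to each $U_\theta\psi$ gives $\nu(\rho)\le D^3/L$ for pure states, and by convexity for all states. Our response is
\[
p_k(\rho):=\frac{a_k(\rho)_+}{1+\nu(\rho)} .
\]
These numbers form a probability vector, and $\tv{p(\rho)-a(\rho)}=\nu(\rho)$. Since $a$ is linear, the rates of any preparation $\cE$ are within $D^3/L$ of $a(\rho_\cE)$. Hence
\begin{equation}\label{e.eps}
\eps(p)\le\frac{2D^3}L\le\frac{2^{n+2}D^4}K .
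\end{equation}
By \eqref{e.dim} and \eqref{e.eps}, the first two assertions of Theorem \ref{t.neg} hold for a suitable $C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A test that every quantum measure fails}\label{s.test}

For $j=1,\dots,n$, choose independently a uniformly random edge $\{x_j,y_j\}$ of the graph and a uniform sign $b_j$. Feed the detector with the pure state given by
\[
\psi:=\bigotimes_{j=1}^n\frac{e_{x_j}+b_je_{y_j}}{\sqrt2}.
\]
The detector {\bf passes} if the element that fires is active and its pattern $\xi$ satisfies $\xi^j_{x_j}\xi^j_{y_j}=-b_j$ for all $j$.

For these states,
\[
\psi^*A^\xi\psi=\prod_{j=1}^n\big(1-t^2b_j\,\xi^j_{x_j}\xi^j_{y_j}\big)>0,
\]
so the negativity vanishes and $p=a$. For each $\psi$, the fraction of active elements that pass is $2^{-n}$, by the independence property of $\Gamma$. For each of them the product equals $(1+t^2)^n$. By \eqref{e.par}, our response passes with probability at least
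\[
\frac{2^{-n}(1+t^2)^n}{1+2\kappa}\ge1-\frac\eta2 .
\]

Now let $P$ be any quantum measure with $K$ elements. It passes with probability $\sum_k\tr Z_kP_k$, summed over the active elements. Here $Z_k$ is the expectation of $\psi\psi^*$ times the indicator that element $k$ passes. If $k$ displays $\xi$, independence gives $Z_k=Z(\xi^1)\otimes\dots\otimes Z(\xi^n)$. The graph has $3N$ edges, and one of the two signs passes on each of them, so that
\[
Z(\zeta)=\frac1{6N}\sum_{\text{edges }\{x,y\}}\frac{(e_x-\zeta_x\zeta_ye_y)(e_x-\zeta_x\zeta_ye_y)^*}2
=\frac{6-S^\zeta}{12N}.
\]
By (F1),
\[
0\le Z(\zeta)\le\frac{6+2\sqrt5}{12N}<\frac7{8N}.
\]
Thus $Z_k\le(7/8)^n/D$. Since the traces of the $P_k$ add up to $D$, the quantum measure passes with probability at most $(7/8)^n\le\eta/2$.

For at least one test state $\psi$, the two passing probabilities therefore differ by at least $1-\eta$, and then $\tv{p(\psi\psi^*)-P(\psi\psi^*)}\ge1-\eta$. As $P$ was arbitrary, $\delta(p)\ge1-\eta$. This completes the proof of Theorem \ref{t.neg}.\qed

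%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The domain of validity of the derivation}\label{s.valid}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{How accurate must linearity be?}

Fix an admissible error $\delta_0\in(0,1)$. Let $\eps_*(D,K)$ be the supremum of all $\eps$ for which (DRP-V) implies $\delta(p)\le\delta_0$ for every response with $K$ elements on $\Cz^D$. Put $\eps_*(D):=\inf_K\eps_*(D,K)$.

\begin{cor}\label{c.acc}
There are $c,C>0$, depending only on $\delta_0$, with the following properties.

(i) For large $K$ and all $D\ge(\log K)^C$,
\[
\frac{\delta_0}{K-1}\le\eps_*(D,K)\le\frac{(\log K)^C}K .
\]
(ii) For large $D$,
\[
(\delta_0/6)^D\le\eps_*(D)\le\exp(-D^c).
\]
\end{cor}

\begin{proof}
The lower bounds follow from \eqref{e.main}. For the upper bounds, apply Theorem \ref{t.neg} with $\eta<1-\delta_0$.

A response given on a subspace, with orthogonal projector $\Pi$, extends to the whole space by
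\[
\rho\mapsto p\big(\Pi\rho\Pi+(1-\tr\Pi\rho)\,\rho_0\big),
\]
where $\rho_0$ is a fixed state on the subspace. The argument of $p$ is affine in $\rho$, so the mixing defect does not increase. The compression of a quantum measure to the subspace is a quantum measure, so the Born defect does not decrease. This proves (i).

For (ii), take $K=\lfloor\exp(D^{1/C})\rfloor$ in (i). Then $\eps_*(D)\le D/K\le\exp(-D^{1/(2C)})$ for large $D$.
\end{proof}

Thus the derivation of the Born rule from detector response is robust for detectors with few elements, in any dimension. It is also robust for arbitrary detectors whose elements are linear to a small relative error.

For finely resolving detectors on large systems, an absolute error bound has to be extremely small. Unless $K$ is restricted, the number of correct digits needed grows like a power of $D$, hence exponentially in the number of qubits. For the response of Corollary \ref{c.acc}(ii), distinguishing the outputs of two equivalent preparations with a fixed advantage requires at least a constant times $\exp(D^c)$ independent runs. Yet a single run of the test in Subsection \ref{s.test} separates this response from all quantum measures with high probability.

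The violation is visible only at fine resolution. Merging the elements into $J$ groups cannot increase the mixing defect. By Theorem \ref{t.K}, each such coarse-graining obeys the Born rule with an error of at most $(J-1)\eps(p)$. What fails is the existence of one quantum measure accounting for all of them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{What remains open?}

Corollary \ref{c.acc} determines $\eps_*(D,K)$ in high dimension only up to a power of $\log K$. It places $\log(1/\eps_*(D))$ between $D^c$ and a multiple of $D$. Our exponent $c$ is small, and we have not determined the best one.

The responses constructed here are mathematical counterexamples to an inference; we do not suggest that they occur in Nature. Nor do our results explain from microscopic dynamics why a piece of matter acts as a detector, the problem singled out in \cite[Subsection 3.5]{Neu25}. They do lower what such an explanation must deliver. It need not produce exact linearity, since (DRP-T) with small $\gamma+\sum_k\eps_k$ suffices. On the other hand, a bound in total variation that decays only like a power of $1/D$ does not by itself imply the Born rule, unless the number of elements is controlled as well.

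%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
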